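\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}

\title[A direct proof of decay for damped fractional waves]{A direct proof of energy decay for the damped fractional wave equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green proved that the energy of the damped fractional wave equation on $\R$ decays like $t^{-s/(4-2s)}$ for $0<s<2$, and exponentially for $s\ge2$, exactly when the damping has averages bounded below on intervals of some fixed length. We give a short proof of the full theorem from Plancherel's theorem, the energy identity and the subtraction formula for the sine. It uses no theorem of Logvinenko--Sereda type, no resolvent of the generator, and neither the Gearhart--Pr\"uss nor the Borichev--Tomilov theorem.
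\end{abstract}

\maketitle

\section{Introduction}

Let $s>0$ and $0\le\gamma\in L^\infty(\R)$. Let $\Lambda=(1-\partial_x^2)^{s/4}$ be the Fourier multiplier with symbol $\lambda(\xi)=(1+\xi^2)^{s/4}\ge1$. We consider
\begin{equation}\label{wave}
w_{tt}+\gamma(x)w_t+\Lambda^2w=0,\qquad (w,w_t)|_{t=0}=U,
\end{equation}
with energy $E(t)=(\|\Lambda w(t)\|^2+\|w_t(t)\|^2)^{1/2}$. Unmarked norms are $L^2$ norms, and Fourier transforms are unitary. The spaces $\cH=H^{s/2}\times L^2$ and $\cD=H^s\times H^{s/2}$ are normed by
\[
\|(u_0,u_1)\|_\cH^2=\|\Lambda u_0\|^2+\|u_1\|^2,\qquad
\|(u_0,u_1)\|_\cD^2=\|\Lambda^2u_0\|^2+\|\Lambda u_1\|^2 .
\]
Thus $E(0)=\|U\|_\cH\le\|U\|_\cD$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] There are $\ell,m>0$ such that $\int_x^{x+\ell}\gamma\ge m$ for every $x\in\R$.
\item[(b)] There are $C,\omega>0$ such that, for all $t\ge0$,
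\[
E(t)\le
\begin{cases}
C(1+t)^{-\frac{s}{4-2s}}\|U\|_\cD&\text{for all }U\in\cD,\quad\text{if }0<s<2,\\
Ce^{-\omega t}E(0)&\text{for all }U\in\cH,\quad\text{if }s\ge2.
\end{cases}
\]
\item[(c)] $\sup\{E(t):\|U\|_\cD\le1\}\to0$ as $t\to\infty$.
\end{itemize}
Under \textup{(a)}, the constants in \textup{(b)} depend only on $s,\ell,m,\|\gamma\|_\infty$.
\end{theorem}

\subsection*{Previous work}
The equivalence of (a) and (b) is the main theorem of Green \cite{G}. Condition (c) was added by Inami and Suzuki \cite{IS}. Earlier, Burq and Joly \cite{BJ} proved exponential decay for $s=2$ and uniformly continuous damping, in every dimension. Malhi and Stanislavova treated continuous damping for $s=2$ \cite{MS1}, and damping bounded below on a periodic set in the fractional case \cite{MS2}.

Green starts from Kovrijkine's version of the Logvinenko--Sereda theorem for unions of intervals \cite{K}, which rests on Nazarov's Tur\'an inequality \cite{N}. He deduces resolvent estimates in turn for $\Lambda$, for the undamped generator and for the damped generator. He then applies the Gearhart--Pr\"uss theorem \cite{Ge,P} if $s\ge2$ and the Borichev--Tomilov theorem \cite{BT} if $s<2$. His converse also goes through the resolvent, as does that of \cite{IS}.

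Later work gives alternatives to parts of this chain. Chill, Paunonen, Seifert, Stahn and Tomilov \cite{CPSST} and Suzuki \cite{S} derive the fractional rates from exponential stability at $s=2$, again by resolvent criteria. Su, Sun and Yuan \cite[Section 4]{SSY} give an elementary proof of the high-frequency resolvent estimate for $-\partial_x^2$. Chen, Liu and Liu \cite[Section 3]{CLL} prove a local estimate at all frequencies, using compactness for bounded frequencies and variation of constants for large ones. These two arguments concern only the first link of the chain.

\subsection*{What is new}
The contribution of this note is the proof. It replaces the whole chain, including the three quoted theorems, by two elementary lemmas.
\begin{enumerate}
\item A combination of $e^{ikx}$ and $e^{-ikx}$ can be recovered from its values at two generic points. Averaging the recovery formula against $\gamma$ at both points gives the only uncertainty inequality we need (Lemma \ref{space}). One computation covers all frequencies, with no partition of the line, compactness or complex analysis.
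\item Applied to the damped solution itself, this inequality bounds $E(2T)$ in terms of $E(T)$ (Lemma \ref{time}). Both rates follow by induction, with the exact exponent and no logarithmic loss.
\end{enumerate}
The converse needs only Duhamel's formula and dominated convergence.

Several ideas are borrowed. Looking at the two frequencies $\pm k$ is Green's idea, and the statement of Lemma \ref{space} is a consequence of \cite{K}. That a sine cannot be small on most of a set of given measure is also behind \cite{SSY,CLL}. Cutting off in time and applying Plancherel's theorem is the device of Burq and Zworski \cite{BZ} and Miller \cite{M} for conservative equations. Treating the damping as a source term goes back at least to Haraux \cite{H}, and polynomial decay is obtained from a recursion in \cite{AT}. Translating a fixed solution is a standard way to prove necessity; see \cite{HWW}.

\subsection*{Well-posedness}
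We use only the following standard facts about \eqref{wave}. The operator $A(u_0,u_1)=(u_1,-\Lambda^2u_0-\gamma u_1)$, with domain $\cD$, is a bounded dissipative perturbation of a skew-adjoint operator on $\cH$. So it generates a contraction semigroup, and $(w,w_t)=e^{tA}U$. For $U\in\cD$ this solution is continuous in $\cD$ and $C^1$ in $\cH$, and
\begin{equation}\label{energy}
\frac{d}{dt}E(t)^2=-2\int\gamma|w_t|^2\,dx,\qquad
\|\Lambda w_t(t)\|\le\|e^{tA}AU\|_\cH\le(1+\|\gamma\|_\infty)\|U\|_\cD .
\end{equation}

In Sections \ref{s2} and \ref{s3} we assume (a), and $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $s,\ell,m,\|\gamma\|_\infty$.

\section{A three-point identity}\label{s2}

\begin{lemma}\label{space}
There is $\delta>0$, depending only on $\ell,m,\|\gamma\|_\infty$, such that for all $k\ge0$ and $u\in L^2(\R)$,
\[
\|u\|^2\lesssim\int\gamma|u|^2\,dx+\int_{||\xi|-k|>\delta}|\hat u(\xi)|^2\,d\xi .
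\]
\end{lemma}

\begin{proof}
We may assume $k>0$, since the case $k=0$ follows on letting $k\to0$. Put $S(y)=\sin(ky)/\min(k,1)$, so that $|S|\le\max(1,\ell)$ on $[-\ell,\ell]$. For $a,b\in[0,\ell]$ define $r_{a,b}$ by
\begin{equation}\label{three}
S(b-a)u(x)=S(b)u(x+a)-S(a)u(x+b)+r_{a,b}(x).
\end{equation}
Then $\hat r_{a,b}=\sigma\hat u$, where $\sigma(\xi)=S(b-a)-S(b)e^{ia\xi}+S(a)e^{ib\xi}$. The subtraction formula for the sine says that $\sigma(\pm k)=0$. Since $|\sigma|+|\sigma'|\lesssim1$, it follows that
\[
|\sigma(\xi)|^2\lesssim\min\{1,(|\xi|-k)^2\}.
\]
Take squared moduli in \eqref{three}, multiply by $\gamma(x+a)\gamma(x+b)$, and integrate over $x\in\R$ and $a,b\in[0,\ell]$. As $\gamma$ is bounded, Plancherel's theorem gives
\begin{equation}\label{averaged}
\int W|u|^2\,dx\lesssim\int\gamma|u|^2\,dx+\int\min\{1,(|\xi|-k)^2\}\,|\hat u|^2\,d\xi,
\end{equation}
where
\[
W(x)=\int_0^\ell\!\!\int_0^\ell\gamma(x+a)\gamma(x+b)S(b-a)^2\,db\,da .
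\]

We claim that $W\gtrsim1$. The set $\{|S|<\ep\}$ has period $\pi/k$. Since $|\sin y|\ge2|y|/\pi$ for $|y|\le\pi/2$, its measure in one period is at most $\pi\ep\min(k,1)/k$. So its measure in any interval of length $\ell$ is at most
\[
\Bigl(1+\frac{k\ell}{\pi}\Bigr)\frac{\pi\ep\min(k,1)}{k}\le(\pi+\ell)\ep .
\]
Choose $\ep$ so that $(\pi+\ell)\ep\|\gamma\|_\infty=m/2$. By (a), for every $x$ and $a$ the integral of $\gamma(x+b)$ over $\{b\in[0,\ell]:|S(b-a)|\ge\ep\}$ is at least $m/2$. Hence $W\ge\ep^2m^2/2$.

The left side of \eqref{averaged} is therefore $\gtrsim\|u\|^2$. The region $||\xi|-k|\le\delta$ contributes at most $\delta^2\|u\|^2$ to the last integral in \eqref{averaged}, and for small $\delta$ this is absorbed on the left.
\end{proof}

\section{Decay}\label{s3}

\begin{lemma}\label{time}
Let $\beta=\max(2/s-1,0)$. There is $C_0\ge1$, depending only on $s,\ell,m,\|\gamma\|_\infty$, such that for all $U\in\cD$ and all real $T,N\ge1$,
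\begin{equation}\label{recursion}
E(2T)\le C_0\Bigl(\frac{N^\beta}{\sqrt T}\,E(T)+\frac{\|U\|_\cD}{N}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In this proof unmarked norms are those of $L^2(\R_t\times\R_x)$.

\smallskip
\emph{Step 1: cut off in time.}
Let $\chi(t)=\sin^2(\pi t/T)$ on $[T,2T]$ and $\chi=0$ elsewhere. The functions $p=\chi\Lambda w$ and $v=\chi w_t$ satisfy
\[
p_t-\Lambda v=f:=\chi'\Lambda w,\qquad v_t+\Lambda p=g:=\chi'w_t-\gamma v .
\]
By \eqref{energy} and the bound $\int|\chi'|^2\,dt\le\pi^2/T\le\pi^2$,
\begin{equation}\label{sources}
\|\sqrt\gamma\,v\|+\|f\|+\|g\|\lesssim E(T),\qquad
\|\Lambda v\|\lesssim\sqrt T\,\|U\|_\cD .
\end{equation}
Let a tilde denote the Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)$. The equations become
\[
i\tau\tilde p-\lambda\tilde v=\tilde f,\qquad i\tau\tilde v+\lambda\tilde p=\tilde g,
\]
where $\lambda=\lambda(\xi)$. Hence $(\lambda^2-\tau^2)\tilde v=i\tau\tilde g-\lambda\tilde f$, and dividing by $\lambda+|\tau|$ gives
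\begin{equation}\label{char}
\bigl|\lambda-|\tau|\bigr|\,|\tilde v|\le|\tilde f|+|\tilde g| .
\end{equation}
It follows that $\lambda|\tilde p|\le|\tau||\tilde v|+|\tilde g|\le\lambda|\tilde v|+|\tilde f|+2|\tilde g|$. Since $\lambda\ge1$ and $E$ is nonincreasing,
\begin{equation}\label{reduce}
\sqrt T\,E(2T)\lesssim\Bigl(\int\chi^2E^2\,dt\Bigr)^{1/2}\le\|p\|+\|v\|\lesssim\|v\|+E(T).
\end{equation}

\smallskip
\emph{Step 2: choose $k$.}
Define $k=k(\tau)\ge0$ by $\lambda(k)=\max(1,|\tau|)$, and let $\delta$ be as in Lemma \ref{space}. We claim that
\begin{equation}\label{symbol}
1\lesssim N^\beta\bigl|\lambda(\xi)-|\tau|\bigr|+\frac{\lambda(\xi)}{N}
\qquad\text{whenever }\bigl||\xi|-k\bigr|>\delta .
\end{equation}
Indeed, the interval between $|\xi|$ and $k$ contains an interval of length $\delta$ with endpoint $|\xi|$. Every $\eta$ in the right half of the latter satisfies $\eta\ge\delta/2$ and $|\eta-|\xi||\le\delta$, so
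\[
\lambda'(\eta)=\frac s2\,\frac{\eta}{\sqrt{1+\eta^2}}\,\lambda(\eta)^{1-2/s}\gtrsim\lambda(\xi)^{1-2/s}\ge\lambda(\xi)^{-\beta}.
\]
As $\lambda$ is even and increases on $[0,\infty)$, we get
$|\lambda(\xi)-|\tau||\ge|\lambda(\xi)-\lambda(k)|\gtrsim\lambda(\xi)^{-\beta}$.
This proves \eqref{symbol} when $\lambda(\xi)\le N$, and \eqref{symbol} is trivial otherwise.

\smallskip
\emph{Step 3: apply Lemma \ref{space}.}
For each $\tau$, apply the lemma with $k=k(\tau)$ to the Fourier transform of $v$ in $t$ alone, and integrate in $\tau$. Since $\gamma$ does not depend on $t$, Plancherel's theorem and \eqref{symbol} give
\[
\|v\|\lesssim\|\sqrt\gamma\,v\|+N^\beta\bigl\|(\lambda-|\tau|)\tilde v\bigr\|+\frac{\|\Lambda v\|}{N}
\lesssim N^\beta E(T)+\frac{\sqrt T\,\|U\|_\cD}{N},
\]
where the last step uses \eqref{sources} and \eqref{char}. Inserting this in \eqref{reduce} proves \eqref{recursion}.
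\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
Let $s\ge2$, so that $\beta=0$. Take $T=4C_0^2$ and let $N\to\infty$ in \eqref{recursion}. This gives $E(2T)\le\frac12E(0)$ for all $U\in\cD$, and by density for all $U\in\cH$. Iterating, we get $E(t)\le2\cdot2^{-t/(2T)}E(0)$.

Let $0<s<2$ and $U\in\cD$. Put
\[
\alpha=\frac1{2\beta}=\frac{s}{4-2s},\qquad
T_0=(2^{\alpha+1}C_0)^2,\qquad
K=C_0(2T_0)^\alpha\|U\|_\cD,
\]
and $F(t)=t^\alpha E(t)$. For $T\ge T_0$, the choice $N=(T/T_0)^\alpha$ turns \eqref{recursion} into
\[
F(2T)\le\tfrac12F(T)+K .
\]
Since $E\le\|U\|_\cD$, we have $F\le K$ on $[0,2T_0]$. By induction, $F\le2K$ on $[0,2^jT_0]$ for every $j\ge1$. Thus $E(t)\lesssim\min(1,t^{-\alpha})\|U\|_\cD$, which is (b).
\end{proof}

\section{The converse}

Clearly (b) implies (c). It remains to prove that (c) implies (a).

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
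Let $z$ solve the undamped equation with data $U\in\cH$. Its energy is constant, and Duhamel's formula reads
\[
(z(t),z_t(t))-e^{tA}U=\int_0^te^{(t-r)A}\bigl(0,\gamma z_t(r)\bigr)\,dr .
\]
Hence
\begin{equation}\label{duhamel}
\|e^{tA}U\|_\cH\ge\|U\|_\cH-\int_0^t\|\gamma z_t(r)\|\,dr .
\end{equation}
Suppose (a) fails. Choose $a_n\in\R$ with $\int_{-n}^n\gamma(x+a_n)\,dx\le2^{-n}$. Then $\sum_n\gamma(\cdot+a_n)$ is locally integrable, so $\gamma(\cdot+a_n)\to0$ almost everywhere. Fix $U$ with $\|U\|_\cD=1$, and apply \eqref{duhamel} to the translates $U_n=U(\cdot-a_n)$, which have the same norms as $U$. For each $t$, dominated convergence gives
\[
\|e^{tA}U_n\|_\cH\ge\|U\|_\cH-\int_0^t\|\gamma(\cdot+a_n)z_t(r)\|\,dr\longrightarrow\|U\|_\cH\qquad(n\to\infty).
\]
So the supremum in (c) is at least $\|U\|_\cH>0$ for every $t$, and (c) fails.
\end{proof}

This completes the proof of Theorem \ref{main}.

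\begin{remark}
Inequality \eqref{duhamel} also gives the second theorem of \cite{G}: if $s<2$ and $\gamma$ vanishes on a set of positive measure, there is no exponential decay. Take $0\ne h\in L^2$ with $\gamma h=0$. Put $h_n=e^{inx}h$ and $U_n=(\Lambda^{-1}h_n,ih_n)$, so that $\|U_n\|_\cH=\sqrt2\,\|h\|$. The undamped solution with data $U_n$ has velocity $ie^{it\Lambda}h_n$. Since $\gamma h_n=0$,
\[
\|\gamma e^{ir\Lambda}h_n\|
=\bigl\|\gamma(e^{ir\Lambda}-e^{ir\lambda(n)})h_n\bigr\|
\le\|\gamma\|_\infty\bigl\|(e^{ir(\lambda(\cdot+n)-\lambda(n))}-1)\hat h\bigr\| .
\]
For $s<2$ the derivative $\lambda'$ vanishes at infinity, so the right side tends boundedly to $0$ as $n\to\infty$. By \eqref{duhamel}, $\|e^{tA}\|_{\cH\to\cH}=1$ for every $t\ge0$.
\end{remark}

\end{document}
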